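\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\newcommand{\kDSP}{$k$-DSP}

\title{Untwisting shortest paths: $k$ Disjoint Shortest Paths is\\ fixed-parameter tractable in digraphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{$k$ Disjoint Shortest Paths} problem (\kDSP), $k$ terminal pairs of an $n$-vertex graph have to be joined by pairwise vertex-disjoint shortest paths.
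The problem is W[1]-hard with respect to~$k$.
Pilipczuk, Stamoulis, and W{\l}odarczyk showed that it is fixed-parameter tractable on undirected planar graphs, while the best known bound for planar digraphs is $n^{O(k)}$.
We remove both the restriction to undirected graphs and the restriction to the plane.
On digraphs with positive lengths that are embedded in a surface of Euler genus~$g$, we solve \kDSP{} deterministically in $2^{O(k(k+g)\log(k+g))}n^{O(1)}$ time.
The algorithm rests on a structure theorem: all unbounded freedom in the homotopy class of a shortest path is confined to $O(k+g)$ disjoint annuli, and no shortest path can turn around deep inside one of them.
We then extend fixed-parameter tractability to clique-sums of bounded-genus graphs with boundedly many apices, that is, to all minor-closed classes whose structure requires no vortices.
\end{abstract}

\section{Introduction}

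The \textsc{$k$-Disjoint Paths} problem asks for vertex-disjoint paths between $k$ given pairs of vertices.
On undirected graphs it is fixed-parameter tractable, that is, solvable in $f(k)n^{O(1)}$ time~\cite{RS95}.
On digraphs it is NP-hard for two pairs~\cite{FHW80}, but an embedding helps.
Schrijver~\cite{Sch94} solved it on planar digraphs in $n^{O(k)}$ time, and almost twenty years later Cygan, Marx, Pilipczuk, and Pilipczuk~\cite{CMPP13} proved fixed-parameter tractability.
We study the variant of Eilam-Tzoreff~\cite{Eil98}, in which no path may make a detour.

\begin{center}
\fbox{\begin{minipage}{.94\textwidth}
\textsc{$k$ Disjoint Shortest Paths} (\kDSP)\\[3pt]
\textbf{Input:} A digraph $G$ with positive edge lengths and vertex pairs $(s_i,t_i)_{i\in[k]}$.\\
\textbf{Task:} Find pairwise vertex-disjoint paths $P_1,\dots,P_k$, where $P_i$ is a shortest $s_i$-$t_i$-path, or report that there are none.
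\end{minipage}}
\end{center}

Undirected graphs are the special case in which edges come in opposite pairs of equal length.
For undirected graphs with unit lengths, Lochet~\cite{Loc21} gave the first polynomial-time algorithm for every fixed~$k$.
Bentert, Nichterlein, Renken, and Zschoche~\cite{BNRZ} lowered the running time to $n^{O(k\cdot k!)}$ by a geometric approach.
Very recently, digraphs were settled by Cao, Qi, and Wang~\cite{CQW26}, by Amiri~\cite{Ami26}, and by Lochet, Ramanujan, and Saurabh~\cite{LRS26}.
The last two papers achieve $n^{O(k^2)}$ time, and the last one sketches an improvement to $n^{O(k\log k)}$.

Bentert et al.~\cite{BNRZ} also proved W[1]-hardness, so in general $k$ presumably has to stay in the exponent.
This raises the question on which graphs it can be removed.
The room for this is small: hardness persists on 1-planar graphs and, for the edge-disjoint variant, on planar graphs~\cite{CTW24}.
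Pilipczuk, Stamoulis, and W{\l}odarczyk~\cite{PSW25} gave a $2^{O(k\log k)}n^{O(1)}$-time algorithm for undirected planar graphs.
For planar digraphs, the best known bound is $n^{O(k)}$, which B\'erczi and Kobayashi~\cite{BK17} derived from Schrijver's algorithm.
To our knowledge, no fixed-parameter algorithm was known for planar digraphs, or for undirected graphs on any surface other than the sphere.
Our main result covers all of these cases, with the genus as a second parameter.

\begin{theorem}\label{thm:main}
Given an embedding of $G$ in an orientable or non-orientable surface of Euler genus~$g$, \kDSP{} can be solved in $2^{O(k(k+g)\log(k+g))}n^{O(1)}$ time.
\end{theorem}

The algorithm is deterministic and only adds and compares lengths.
The degree of the polynomial is an absolute constant.
On undirected planar graphs, the algorithm of~\cite{PSW25} still has the better dependence on~$k$.

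Theorem~\ref{thm:main} extends beyond surfaces.
The \emph{torso} of a bag in a tree decomposition is the graph induced by the bag, with every adhesion set (intersection with an adjacent bag) turned into a clique.
A \emph{$c$-decomposition} is a tree decomposition in which every torso has Euler genus at most~$c$ after the deletion of at most $c$ vertices.
Thilikos and Wiederrecht~\cite{TW24} defined the \emph{shallow vortex grids} $S_t$, which are cylindrical grids with a row of crosses along one boundary cycle.
They proved that for every $t$ there is a~$c$ such that every $S_t$-minor-free graph has a $c$-decomposition, and that it can be found in polynomial time.

\begin{theorem}\label{thm:sums}
For every fixed $c$, \kDSP{} can be solved in $2^{O(k^2\log k)}n^{O(1)}$ time if a $c$-decomposition of the underlying undirected graph is given.
Hence, for every fixed~$t$, this bound holds for digraphs whose underlying graph is $S_t$-minor-free.
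\end{theorem}

Number the vertices of an acyclic digraph in topological order, and give the edge $(u,v)$ length $v-u$.
Then every path is a shortest path, and we obtain the following.

\begin{corollary}
\textsc{$k$-Disjoint Paths} on acyclic digraphs is fixed-parameter tractable with respect to $k+g$, and with respect to $k$ on the classes of Theorem~\ref{thm:sums}.
\end{corollary}

Section~\ref{sec:concepts} outlines the approach.
Section~\ref{sec:two} proves the structure theorem.
In Section~\ref{sec:many}, we use it to confine a solution to few homotopy classes.
Section~\ref{sec:alg} contains the algorithm for Theorem~\ref{thm:main}, and Section~\ref{sec:sums} proves Theorem~\ref{thm:sums}.

\paragraph{Preliminaries.}
Paths in $G$ are directed, and $P[u,v]$ is the subpath of $P$ from $u$ to~$v$.
A \emph{geodesic} is a shortest path between its ends.
We assume that $k\ge2$, that $t_i$ is reachable from $s_i$, and that there is at most one edge from any vertex to any other.
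Let $D_i$ be the union of all $s_i$-$t_i$-geodesics.
The function $\dist(s_i,\cdot)$ strictly increases along the edges of~$D_i$.
Hence $D_i$ is acyclic, and two paths in $D_i$ visit their common vertices in the same order.
Every path in $D_i$ is a geodesic.

By attaching new terminals with pendant edges, we may assume that the terminals are distinct and have degree one.
This also covers pairs with $s_i=t_i$.
We remove a small open disk next to each terminal.
The result is a compact connected surface $\Sigma$ with $2k$ boundary components, each of which meets $G$ in exactly one terminal.
Put $\kappa:=g+2k$, so that $\chi(\Sigma)=2-\kappa<0$.

A simple closed curve is \emph{essential} if it is not contractible.
Homotopy of closed curves is free and ignores orientation.
Homotopy of paths fixes the ends.
We use three standard facts; see~\cite{Eps66,MT01} for the first two and the tree-cotree construction~\cite{Epp03} for the third.
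\begin{enumerate}[(T1)]
\item Pairwise disjoint essential simple closed curves fall into at most $4\kappa$ homotopy classes.
\item Any two disjoint homotopic essential simple closed curves $Z,Z'$ in the interior of $\Sigma$ bound a unique closed annulus $[Z,Z']$.
Any finite set of such curves, pairwise disjoint and homotopic, has a linear order in which $[Z,Z']$ contains exactly the curves from $Z$ to~$Z'$.
(This uses $\partial\Sigma\neq\emptyset$.)
Every essential simple closed curve in $[Z,Z']$ is homotopic to~$Z$.
Two paths in $[Z,Z']$ are homotopic in the annulus if and only if they are homotopic in~$\Sigma$.
\item For every graph drawn in $\Sigma$, one can find a \emph{cut system} in polynomial time.
It consists of $\kappa-1$ disjoint simple curves with ends on $\partial\Sigma$ that cut $\Sigma$ into a disk.
Each curve avoids the vertices and meets each edge at most twice.
\end{enumerate}
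Fix a cut system for~$G$.
The \emph{label} $\lambda(P)$ of a path is the reduced word of its signed crossings with the cut system, an element of a free group.
Two paths with the same ends are homotopic exactly if their labels agree.
The universal cover $\widetilde\Sigma$ consists of copies of the disk, glued in a tree-like manner.
Its finite parts can be constructed explicitly.

\section{The Key Concepts behind the Algorithm}\label{sec:concepts}

We follow the plan of Schrijver~\cite{Sch94}: list candidates for the topological type of a solution, and test each candidate efficiently.
For shortest paths, the test is an instance of \textsc{2-Sat}.
The difficulty is the length of the list.
A geodesic through a long cylindrical grid may be able to wind around it any number of times within a large range.
With $\Theta(k)$ such cylinders, this gives $n^{\Theta(k)}$ types for fixed~$k$.

Earlier fixed-parameter algorithms in the plane~\cite{CMPP13,LMPSZ20,PSW25} isolate annuli and control the winding inside them, by rerouting a solution along a precomputed reference.
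We borrow this idea.
In our setting, an annulus need not separate the surface, and a short way into it says nothing about the way back.
Moreover, paths may cross it in opposite directions, each within its own subgraph~$D_i$.

\paragraph{Finding the annuli.}
Freedom in the homotopy class of a geodesic is witnessed by a \emph{bigon}: two geodesics with the same ends that form an essential cycle.
Suppose that three bigons follow one another along a geodesic.
Then any three vertices, one from each bigon, lie on a common geodesic.
This restricts the order in which every other geodesic can visit the three bigons.
If the bigons are concentric, then no geodesic can pass through them twice, in either direction.
So wherever geodesics are free to wind, they are unable to turn around.
From this we construct $O(\kappa)$ disjoint annuli, called \emph{tubes}, that contain all but $O(\kappa)$ bigons along any geodesic.

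\paragraph{Using the annuli.}
A solution meets the deep part of a tube only in paths that run from one end of the tube to the other.
We guess the order and the directions of these paths, and compute an arbitrary family of disjoint paths through the tube with the same data.
Taking upper and lower envelopes in the universal cover of the tube, we make the solution wind like this family.
After that, any two candidates for $P_i$ cross only $O(\kappa^2)$ times up to homotopy.
This leaves $\kappa^{O(\kappa)}$ homotopy classes for each path.

\section{The Topology of Two Shortest Paths}\label{sec:two}

\subsection{Bigons and Chains}

\begin{definition}
A \emph{bigon from $x$ to $y$} is an essential cycle formed by two internally disjoint $x$-$y$-geodesics.
A \emph{chain} is a sequence $(Z_1,\dots,Z_r)$ of pairwise disjoint bigons, $Z_j$ from $x_j$ to~$y_j$, such that some geodesic visits $x_1,y_1,\dots,x_r,y_r$ in this order.
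\end{definition}

Subsequences of chains are chains.
The geodesic in the definition can be rerouted through either side of each bigon.
Hence any vertices $z_1\in Z_1,\dots,z_r\in Z_r$ occur in this order on a geodesic.

Let $P$ and $Q$ be paths in~$D_i$.
If $u,v$ are consecutive common vertices and $P[u,v]$ is not homotopic to $Q[u,v]$, then these subpaths form a bigon.
We call it a \emph{bigon of $P$ and~$Q$}.

\begin{observation}\label{obs:bigons}
Let $P$ and $Q$ be paths in $D_i$.
\begin{enumerate}[(i)]
\item If $u,v$ are common vertices and $P[u,v]$ is not homotopic to $Q[u,v]$, then there is a bigon of $P$ and $Q$ between $u$ and~$v$.
\item Any $2r$ bigons of $P$ and $Q$ include a chain of length~$r$.
\end{enumerate}
\end{observation}
\begin{proof}
For (i), cut both subpaths at all common vertices; some pair of corresponding pieces is not homotopic.
For (ii), take every second bigon.
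These are disjoint because $\dist(s_i,\cdot)$ has disjoint ranges on them.
\end{proof}

A \emph{traversal} of a chain $(Z_1,Z_2,Z_3)$ is a path that has one end on $Z_1$, the other end on~$Z_3$, and an inner vertex on~$Z_2$.
It may run in either direction.
The next lemma drives the whole proof.

\begin{lemma}\label{lem:order}
Let $(Z_1,Z_2,Z_3)$ be a chain.
\begin{enumerate}[(i)]
\item No geodesic visits vertices $z_j\in Z_j$ in the order $z_2,z_1,z_3$ or in the order $z_1,z_3,z_2$.
\item No geodesic contains two edge-disjoint traversals of $(Z_1,Z_2,Z_3)$.
\item In any chain, at most two bigons meet all of $Z_1$, $Z_2$, and $Z_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\dist(z_1,z_3)=\dist(z_1,z_2)+\dist(z_2,z_3)$.
The first order would give $\dist(z_2,z_3)>\dist(z_1,z_3)$, and the second would give $\dist(z_1,z_2)>\dist(z_1,z_3)$.

(ii) If the earlier traversal runs from $Z_1$ to $Z_3$, then the later one completes the order $z_1,z_3,z_2$.
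Otherwise the earlier traversal visits $Z_2$ and then ends on~$Z_1$, and the later one completes the order $z_2,z_1,z_3$.

(iii) Suppose that $(Y_1,Y_2,Y_3)$ is a chain of such bigons.
Choose $z_2\in Y_1\cap Z_2$, $z_1\in Y_2\cap Z_1$, and $z_3\in Y_3\cap Z_3$.
They occur in this order on a geodesic, contradicting~(i).
\end{proof}

\subsection{Nests and Tubes}

A \emph{nest} is a sequence $(Z_1,\dots,Z_r)$ of homotopic bigons, listed in their linear order from (T2), such that the sequence or its reversal is a chain.
Subsequences and reversals of nests are nests.
A curve in $[Z_i,Z_j]$ from $Z_i$ to $Z_j$ meets every bigon of the nest between them.

\begin{lemma}\label{lem:middle}
Let $(Y_1,\dots,Y_9)$ and $(Z_1,\dots,Z_9)$ be nests.
If $Y_5$ meets $Z_5$, then some essential cycle lies in both $[Y_1,Y_9]$ and $[Z_1,Z_9]$.
\end{lemma}
\begin{proof}
Suppose not.
Then no bigon of either nest is contained in the annulus of the other.
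In particular, $Y_5$ leaves $[Z_1,Z_9]$, so it meets all of $Z_1,\dots,Z_5$ or all of $Z_5,\dots,Z_9$.
Each of these five bigons meets $Y_5$ and leaves $[Y_1,Y_9]$.
So it meets all of $Y_3,Y_4,Y_5$ or all of $Y_5,Y_6,Y_7$.
Three of the five meet the same triple, contradicting Lemma~\ref{lem:order}(iii).
\end{proof}

\begin{definition}
A \emph{tube} $T$ is a pair of nests $(Z_1,\dots,Z_{11})$ and $(Z'_1,\dots,Z'_{11})$ such that
\[Z_5,\ Z_6,\ \dots,\ Z_{11},\ Z'_{11},\ \dots,\ Z'_6,\ Z'_5\]
are pairwise disjoint, homotopic, and listed in their linear order.
For $5\le j\le 11$, we write $T_j:=[Z_j,Z'_j]$.
Two tubes are \emph{homotopic} if their bigons are.
\end{definition}

We use four of the annuli $T_5\supset T_6\supset\dots\supset T_{11}$.
Rerouting takes place in $T_5$ and uses new vertices only in~$T_7$.
The annuli $T_9$ will contain most bigons, and $T_{11}$ measures progress in the construction.
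The two nests of a tube need not come from the same geodesic.

\begin{lemma}\label{lem:disjoint}
If the tubes $T$ and $T^*$ are not homotopic, then $T_5\cap T^*_5=\emptyset$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:middle} and (T2), the boundary cycles of $T_5$ are disjoint from those of~$T_5^*$.
If the annuli met, then one of them would contain a boundary cycle of the other, and the tubes would be homotopic.
\end{proof}

Given a set $\mathcal T$ of tubes, call a bigon \emph{loose} if it has a vertex outside $\bigcup_{T\in\mathcal T}T_9$.
Put $b:=2308\kappa$.
We can now prove the structure theorem.

\begin{proposition}\label{prop:tubes}
In polynomial time, one can find a set $\mathcal T$ of at most $4\kappa$ tubes such that the annuli $T_5$ are pairwise disjoint and no chain consists of $b$ loose bigons.
\end{proposition}
\begin{proof}
We maintain a set $\mathcal T$ of pairwise non-homotopic tubes, initially empty.
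By Lemma~\ref{lem:disjoint} and (T1), the annuli $T_5$ are disjoint and $|\mathcal T|\le4\kappa$.
Given a chain of $b$ loose bigons, we show how to increase the number of vertices in $\bigcup_T T_{11}$.
This can happen at most $n$ times.

By (T1), the chain contains $577=24^2+1$ homotopic bigons.
Comparing their order in the chain with their linear order, the Erd\H{o}s--Szekeres theorem yields a nest $N$ of 25 loose bigons.
If no tube in $\mathcal T$ is homotopic to them, then we add a new tube.
Its nests are the first eleven bigons of $N$ and, in reverse order, the last eleven.

Otherwise, let $T\in\mathcal T$ be the homotopic tube, with nests $(Z_j)$ and $(Z'_j)$.
A loose bigon that meets $T_{11}$ meets all of $Z_9,Z_{10},Z_{11}$ or all of $Z'_9,Z'_{10},Z'_{11}$.
By Lemma~\ref{lem:order}(iii), at least 21 bigons of $N$ therefore avoid~$T_{11}$.
Eleven of them lie on the same side of~$T_{11}$.
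By symmetry, we may assume that they form a nest $(Y_1,\dots,Y_{11})$ such that
\[Y_1,\ \dots,\ Y_{11},\ Z_{11},\ Z'_{11}\]
are in linear order.
We claim that $(Y_j)$ and $(Z'_j)$ form a tube.

Suppose that $Y_5$ meets $Z'_5$.
Lemma~\ref{lem:middle} gives an essential cycle $C\subseteq[Y_1,Y_9]\cap[Z'_1,Z'_9]$.
The cycles $C,Z_{11},Z'_{11},Z'_{10}$ are pairwise disjoint and homotopic.
Since $C\subseteq[Y_1,Y_9]$ and $T$ is a tube, this is their linear order.
But $C\subseteq[Z'_1,Z'_9]$ puts $Z'_{10}$ between $C$ and $Z'_{11}$, a contradiction.

So $Y_5,Z_{11},Z'_{11},Z'_5$ are pairwise disjoint, and this is their linear order.
The bigons $Y_6,\dots,Y_{11}$ lie in $[Y_5,Z_{11}]$, and $Z'_{10},\dots,Z'_6$ lie in $[Z'_{11},Z'_5]$.
This proves the claim.
We replace $T$ by the new tube.
Its innermost annulus contains $T_{11}$ and, in addition, the vertices of~$Y_{11}$.

It remains to find a longest chain of loose bigons.
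First, we decide for each pair $x,y$ whether there is a loose bigon from $x$ to~$y$.
We run the two-pebble dynamic program of Fortune, Hopcroft, and Wyllie~\cite{FHW80} on the acyclic union of all $x$-$y$-geodesics.
It grows two internally disjoint paths $P,Q$ from~$x$ and remembers only their current ends.
We add a bit to the state that records whether a vertex outside $\bigcup_T T_9$ was used.
We have to reach the final state with $\lambda(P)^{-1}\lambda(Q)\neq1$.
Each move changes this value by a bijection of the free group.
So it suffices to keep up to two distinct values per state, together with witnesses.

Now fix a vertex $x_1$.
Bigons from $x_j$ to $y_j$, for $j=1,2,\dots$, form a chain exactly if $x_1,y_1,x_2,y_2,\dots$ are distinct and occur in this order on a path in the acyclic union of all geodesics starting at~$x_1$.
A longest such sequence is found by dynamic programming.
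\end{proof}

From now on, $\mathcal T$ is fixed, and ``tube'' means a member of~$\mathcal T$.
Observation~\ref{obs:bigons}(ii) gives the form in which we use the proposition.

\begin{corollary}\label{cor:loose}
Any two paths in $D_i$ have fewer than $2b$ loose bigons.
\end{corollary}

\section{The Topology of Many Shortest Paths}\label{sec:many}

\subsection{Strands and Bundles}

Let $T$ be a tube with nests $(Z_j)$ and $(Z'_j)$.
A \emph{strand} is a geodesic with one end on $Z_5$ and the other on $Z'_5$ that otherwise lies in the interior of~$T_5$.
Its \emph{direction} tells on which of the two cycles it starts.

\begin{lemma}\label{lem:strand}
An $s_i$-$t_i$-geodesic $P$ contains at most one strand of $T$, and every vertex of $P$ in $T_7$ lies on this strand.
\end{lemma}
\begin{proof}
The terminals lie on $\partial\Sigma$ and hence outside~$T_5$.
Cut $P$ at its vertices on $Z_5\cup Z_5'$, and consider a piece that meets~$T_7$.
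Its part up to the first vertex in $T_7$ and its part from the last vertex in $T_7$ onward are edge-disjoint.
Each of them is a traversal of $(Z_5,Z_6,Z_7)$ or of $(Z'_5,Z'_6,Z'_7)$.
By Lemma~\ref{lem:order}(ii), each triple is traversed at most once.
So there is at most one such piece, and its ends lie on different cycles.
\end{proof}

We identify the universal cover of $T_5$ with the strip $[0,1]\times\mathbb R$, where the left side covers~$Z_5$.
The second coordinate is the \emph{height}, and the deck transformation $\tau$ raises it by one.
Let $L$ and $L'$ be the preimages of $[Z_5,Z_7]$ and $[Z'_7,Z'_5]$.

A lifted strand splits the strip into the points strictly below it and those strictly above it.
We write $U<W$ if all of $U$ is strictly below~$W$.
Since strands are simple, $U<\tau U$.

Let $U$ and $W$ be lifts of strands in the same $D_i$ with the same direction.
They visit their common vertices in the same order, so these vertices cut them into corresponding pieces.
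Choosing the lower piece each time gives a path $U\wedge W$, and choosing the upper piece gives $U\vee W$.
Both project to walks in the acyclic graph~$D_i$, so both are again lifts of strands.
A point is strictly below $U\wedge W$ exactly if it is strictly below both $U$ and~$W$, and dually for $U\vee W$.
Consequently, whenever the expressions are defined,
\begin{equation}\label{eq:mono}
U<U'\text{ and }W<W'\quad\Longrightarrow\quad U\wedge W<U'\wedge W'\ \text{ and }\ U\vee W<U'\vee W'.
\end{equation}
Here $U'$ and $W'$ may belong to another terminal pair, and have another direction, than $U$ and~$W$.

\begin{definition}
A \emph{pattern} is a possibly empty sequence $i_1,\dots,i_p$ of distinct indices from $[k]$, each with a direction.
A \emph{bundle} with this pattern is a sequence of lifted strands
\[U_1<U_2<\dots<U_p<\tau U_1\]
whose left ends have heights in $[0,2)$, such that $U_j$ projects into $D_{i_j}$ and has the given direction.
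\end{definition}

There are at most $(2k+1)^k$ patterns.
A bundle projects to pairwise disjoint strands.
Conversely, by Lemma~\ref{lem:strand}, the strands of a solution in $T$ lift to a bundle.
We say that the solution \emph{has} the pattern of this bundle in~$T$.

\begin{lemma}\label{lem:zone}
Let $U$ and $W$ be lifts of strands in $D_i$.
If the left end of $W$ is more than $2b$ higher than the left end of $U$, then all vertices of $W$ in $L$ are strictly above~$U$.
The same holds with ``lower'' and ``below''.
Both statements also hold for right ends and~$L'$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to prove the first statement.
Suppose that a vertex $q\in W\cap L$ lies on or below~$U$.
Let $W^0$ be the part of $W$ between its left end and~$q$.
The projection of $W^0$ avoids $T_9$, since otherwise it would contain two edge-disjoint traversals of $(Z_7,Z_8,Z_9)$.
As it lies in $T_5$, it also avoids the annuli of all other tubes.

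For $j=0,\dots,2b$, the left end of $\tau^{-j}W^0$ is strictly above $U$, and its other end is on or below~$U$.
So $\tau^{-j}W^0$ meets~$U$.
Choose one intersection vertex for each~$j$.
Their projections are $2b+1$ distinct common vertices of the two strands.
Between any two of them the strands are not homotopic, because the values of $j$ differ.
By Observation~\ref{obs:bigons}(i), the strands have at least $2b$ bigons with one side in the projection of~$W^0$.
These bigons are loose, contradicting Corollary~\ref{cor:loose}.
\end{proof}

\subsection{Untwisting a Solution}

A \emph{guide} consists of one pattern and one bundle with this pattern for every tube.
Put $w:=6b+6$.

\begin{definition}
An $s_i$-$t_i$-geodesic is \emph{tame} with respect to a guide if the following holds for every tube in which it has a strand.
The bundle of the guide in this tube has a member $Q$ with index $i$ and the direction of the strand, and the strand has a lift that lies (weakly) between $\tau^{-w}Q$ and $\tau^{w}Q$.
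\end{definition}

\begin{proposition}\label{prop:tame}
Fix a guide.
If some solution has the pattern of the guide in every tube, then there is a solution that consists of tame geodesics.
\end{proposition}
\begin{proof}
The annuli $T_5$ are disjoint, so we treat one tube $T$ at a time.
Let $(U_j)$ be the bundle of the solution and $(Q_j)$ the bundle of the guide.

We use the following exchange.
Let $(R_j)$ be a bundle with the same pattern such that every vertex of $R_j$ in $L\cup L'$ lies on a translate of~$U_j$.
Then the projections of $R_j$ and $U_j$ have the same ends, and we may substitute the former for the latter.
The new paths lie in their graphs~$D_i$, so they are geodesics.
They are pairwise disjoint: the new strands are disjoint from each other, and all their new vertices lie in~$T_7$, which the rest of the solution avoids by Lemma~\ref{lem:strand}.

\emph{Step 1: correcting the total winding.}
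Let $\Delta_j$ be the height of the right end of $U_j$ minus the height of the right end of~$Q_j$.
The right ends of a bundle differ in height by less than one, so any two values $\Delta_j$ differ by less than two.

Suppose that some $\Delta_j$ exceeds $4b+5$.
Then all of them exceed $4b+3$.
Define
\[W_j:=\tau^{2b+2}Q_j,\qquad R_j:=(U_j\wedge W_j)\vee\tau^{-1}U_j .\]
The left end of $W_j$ is more than $2b$ higher than that of~$U_j$.
Its right end is more than $2b$ lower than that of $\tau^{-1}U_j$.
Hence $R_j$ has the left end of $U_j$ and the right end of $\tau^{-1}U_j$.
By~\eqref{eq:mono}, $(R_j)$ is a bundle.

By Lemma~\ref{lem:zone}, the vertices of $W_j$ in $L$ are strictly above $U_j$, and those in $L'$ are strictly below $\tau^{-1}U_j$.
Since $R_j$ lies between $\tau^{-1}U_j$ and $U_j$, it uses none of them.
So the exchange applies, and it lowers every $\Delta_j$ by one.
The case $\Delta_j<-(4b+5)$ is symmetric.
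By repetition, we reach $|\Delta_j|\le4b+5$ for all~$j$.

\emph{Step 2: cutting off excursions.}
Now define
\[R_j:=(U_j\wedge\tau^{w}Q_j)\vee\tau^{-w}Q_j .\]
Both ends of $\tau^wQ_j$ are more than $2b$ higher than the corresponding ends of~$U_j$, and both ends of $\tau^{-w}Q_j$ are more than $2b$ lower.
So $R_j$ has the ends of $U_j$, and $(R_j)$ is a bundle by~\eqref{eq:mono}.

A vertex of $R_j$ that is not on $U_j$ lies on $\tau^wQ_j$ and below $U_j$, or on $\tau^{-w}Q_j$ and above~$U_j$.
By Lemma~\ref{lem:zone}, it is not in $L\cup L'$.
So the exchange applies again.
Finally, $R_j$ lies between $\tau^{-w}Q_j$ and $\tau^wQ_j$.
\end{proof}

\subsection{Counting Homotopy Classes}

Fix a guide and an index $i$, and put $m:=2b+4\kappa(4w+1)=O(\kappa^2)$.

\begin{lemma}\label{lem:lifts}
Let $P$ and $P'$ be tame $s_i$-$t_i$-geodesics.
A lift of $P$ to $\widetilde\Sigma$ meets at most $m$ lifts of~$P'$.
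\end{lemma}
\begin{proof}
For a common vertex $v$, let $\delta(v):=\lambda(P[s_i,v])\,\lambda(P'[s_i,v])^{-1}$.
This element identifies the lift of $P'$ that is met over~$v$.
So we count the values of~$\delta$.

Along $P$, the value changes only at the last vertex of a bigon of $P$ and~$P'$.
By Corollary~\ref{cor:loose}, the vertex $s_i$ and the loose bigons account for at most $2b$ values.
Every other value is attained at a common vertex in some~$T_9$.
By Lemma~\ref{lem:strand}, such a vertex lies on the strands of $P$ and $P'$ in~$T$.

Let $U$ and $U'$ be lifts of these strands between $\tau^{-w}Q$ and $\tau^wQ$.
Each common vertex is the projection of a vertex of $U\cap\tau^jU'$ for some $j$, and necessarily $|j|\le2w$.
Between two common vertices with the same $j$ the strands are homotopic, so $\delta$ agrees on them.
Hence each tube accounts for at most $4w+1$ values.
\end{proof}

Families of curves with few pairwise crossings are known to have boundedly many homotopy classes~\cite{JMM96,Prz15}.
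We prove the explicit bound that we need.

\begin{proposition}\label{prop:count}
The tame $s_i$-$t_i$-geodesics fall into $\kappa^{O(\kappa)}$ homotopy classes.
\end{proposition}
\begin{proof}
Equip $\Sigma$ with a hyperbolic metric with totally geodesic boundary.
Then $\widetilde\Sigma$ is a convex subset of the hyperbolic plane.
Represent each class by the curve whose lifts are straight segments, and let $\mathcal C$ be the set of these curves.
If two such segments cross, then their ends alternate on the boundary of $\widetilde\Sigma$, and so the corresponding lifts of tame geodesics meet.
Hence the curves in $\mathcal C$ are simple, and by Lemma~\ref{lem:lifts} any two of them cross at most $m$ times.

\emph{A small graph that carries all curves.}
We select curves from $\mathcal C$ one at a time.
The \emph{regions} are the components of $\Sigma$ cut along the selected curves.
The selected curves divide each other curve of $\mathcal C$ into \emph{pieces}.
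Each piece joins two boundary points of a region.
As long as some piece does not cut a disk off its region, we select the curve that contains it.

To bound the number of selections, consider the sum of $\max\{0,1-2\chi(F)\}$ over all regions~$F$.
Initially it is less than $2\kappa$.
Cutting along a piece raises the total Euler characteristic by one.
If the piece cuts off a disk, then the sum is unchanged.
If the piece does not separate its region, or separates it into two parts that are not disks, then the sum decreases.
We cut along the pieces of a newly selected curve one by one, starting with the piece that caused its selection.
So each selection decreases the sum, and fewer than $2\kappa$ curves are selected.

The selected curves and $\partial\Sigma$ form a graph $\Gamma$ with $O(m\kappa^2)$ edges.
Every other curve of $\mathcal C$ has $O(m\kappa)$ pieces.
Each piece cuts off a disk, so it is homotopic to a curve in $\Gamma$ that covers each edge at most twice.
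Take a cut system for $\Gamma$ by~(T3).
With respect to it, every curve of $\mathcal C$ has a reduced word of length at most $\ell$, for some $\ell=(m\kappa)^{O(1)}$.

\emph{Counting simple curves with short words.}
In the disk obtained from this cut system, a simple $s_i$-$t_i$-curve appears as a set of disjoint chords.
Their ends lie on $2\kappa$ \emph{sides}: the two copies of each cut curve, and the points $s_i$ and~$t_i$.
If some chord has both ends on the same side, then an innermost such chord can be pushed across that side, and the curve stays simple.
When no such chord is left, the word of the curve is reduced, so there are at most $\ell+1$ chords.

Since the chords are disjoint, the numbers of chords between the pairs of sides determine the homotopy class.
The pairs with a positive number form an outerplanar graph, so there are fewer than $4\kappa$ of them.
This leaves $(\kappa\ell)^{O(\kappa)}=\kappa^{O(\kappa)}$ possibilities.
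\end{proof}

\section{The Algorithm: Utilizing the Topology}\label{sec:alg}

We need two subroutines: one to find a bundle with a given pattern, and one to find a solution in given homotopy classes.
The second is a version of Schrijver's homology feasibility test~\cite{Sch94}.
Since our graphs $D_i$ are acyclic, both follow from the well-known lattice structure of paths in planar graphs (cf.~\cite{KNK93}).
We give a direct argument, which also covers non-orientable surfaces.

A \emph{plane $st$-graph} is an acyclic digraph with a unique source and a unique sink, drawn in a disk so that exactly these two vertices lie on the boundary.
A \emph{route} is a path from the source to the sink.
It splits the disk into a left and a right side.

\begin{lemma}\label{lem:sat}
Let $H_1,\dots,H_p$ be plane $st$-graphs.
Consider a set of clauses, each a disjunction of two statements of the form ``vertex $v$ of $H_j$ is strictly to the left (or: to the right) of~$R_j$'', where $v$ is neither the source nor the sink.
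In polynomial time, one can find routes $R_j$ in $H_j$ that satisfy all clauses, or report that there are none.
\end{lemma}
\begin{proof}
Introduce a Boolean variable $x_F$ for each face $F$ of each $H_j$, meaning that $F$ is to the left of~$R_j$.
Set the left boundary face to $1$ and the right boundary face to~$0$.
For each edge with left face $F$ and right face $F'$, require $x_{F'}\le x_F$.
Every route yields such an assignment.
Conversely, the differences $x_F-x_{F'}$ form an integral flow of value one from the source to the sink.
As $H_j$ is acyclic, this flow is a route.

In a plane $st$-graph, the incoming edges of a vertex $v$ are consecutive around~$v$.
So $v$ has a left face $F$ and a right face $F'$, which separate its incoming from its outgoing edges.
All faces at $v$ have values between $x_{F'}$ and~$x_F$.
Thus $v$ is strictly to the left of $R_j$ exactly if $x_{F'}=1$, and strictly to the right exactly if $x_F=0$.
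We obtain an instance of \textsc{2-Sat}.
\end{proof}

\begin{lemma}\label{lem:bundle}
Given a tube and a pattern, one can find a bundle with this pattern in polynomial time, or report that there is none.
\end{lemma}
\begin{proof}
Let $H_j$ be the union of all lifted strands of $D_{i_j}$ that have the prescribed direction and a left end of height in $[0,2)$.
Some curve joins the two boundary cycles of $T_5$ and crosses each edge at most once.
Hence a path with fewer than $n$ edges reaches only $O(n)$ periods of the strip, and $H_j$ can be computed in polynomial time.
Add one new vertex to the left of the strip and one to the right, joined to all left ends and all right ends, respectively.
With the appropriate directions, $H_j$ becomes a plane $st$-graph.
The two sides of a route are ``above'' and ``below''.

Write $H_{p+1}:=\tau H_1$ and $R_{p+1}:=\tau R_1$.
For $j\in[p]$, we impose the clause
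\[\text{``$u$ is strictly above $R_j$, or $v$ is strictly below $R_{j+1}$''}\]
in two cases: if $u=v$ is a common vertex of $H_j$ and $H_{j+1}$ in the strip, and if $u$ and $v$ are left ends in $H_j$ and $H_{j+1}$, respectively, and $v$ is not higher than~$u$.
These clauses hold if $R_j<R_{j+1}$.
Conversely, the first kind makes the two routes disjoint, and the second kind orders their left ends.
Together they give $R_j<R_{j+1}$.
Now apply Lemma~\ref{lem:sat}.
\end{proof}

\begin{lemma}\label{lem:list}
Given a guide and an index $i$, one can compute the following in $\kappa^{O(\kappa)}n^{O(1)}$ time: the set $\Lambda_i$ of labels of tame $s_i$-$t_i$-geodesics and, for each $h\in\Lambda_i$, the union $H_i(h)\subseteq\widetilde\Sigma$ of the lifts of all tame $s_i$-$t_i$-geodesics with label $h$, started at a fixed lift of~$s_i$.
\end{lemma}
\begin{proof}
Take $D_i$ and delete all vertices in the annuli~$T_7$.
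For each tube whose bundle has a member $Q$ with index~$i$, take the union of all lifted strands of $D_i$ that have the direction of $Q$ and lie between $\tau^{-w}Q$ and $\tau^wQ$.
This union has at most $2w+1$ copies of each vertex.
Add it to the graph, identifying the ends of the lifted strands with their projections.
Finally, delete all vertices that are not on an $s_i$-$t_i$-path.
The resulting digraph is acyclic and has polynomial size.
By Lemma~\ref{lem:strand}, its $s_i$-$t_i$-paths project exactly onto the tame geodesics.

In topological order, compute for each vertex $u$ the set $\Lambda(u)$ of labels of $s_i$-$u$-paths.
Appending a fixed $u$-$t_i$-path maps $\Lambda(u)$ injectively into $\Lambda(t_i)=\Lambda_i$.
So Proposition~\ref{prop:count} bounds the size of all these sets.
The pairs $(u,h')$ with $h'\in\Lambda(u)$ form an acyclic digraph in the natural way, and each pair specifies a vertex of~$\widetilde\Sigma$.
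The graph $H_i(h)$ is the image of the part from which $(t_i,h)$ is reachable.
\end{proof}

\begin{lemma}\label{lem:test}
Given a guide and labels $h_i\in\Lambda_i$ for $i\in[k]$, in $\kappa^{O(\kappa)}n^{O(1)}$ time one can either find a solution or correctly report that no solution consists of tame geodesics with these labels.
\end{lemma}
\begin{proof}
The graph $H_i:=H_i(h_i)$ lies in a disk in $\widetilde\Sigma$, with its source and sink on $\partial\widetilde\Sigma$.
So it is a plane $st$-graph.
Its routes project to $s_i$-$t_i$-paths in $D_i$, that is, to geodesics.
Each route separates $\widetilde\Sigma$, and a boundary point other than the two ends lies on the same side of all routes.

Routes $R_1,\dots,R_k$ project to a solution exactly if $R_i\cap\gamma R_j=\emptyset$ for all $i\ne j$ and all deck transformations~$\gamma$.
At most $|V(H_i)|\cdot|V(H_j)|$ transformations satisfy $H_i\cap\gamma H_j\neq\emptyset$, and we consider each of them.
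If the two ends of $\gamma H_j$ lie on different sides of the routes of $H_i$, or vice versa, then the routes always meet, and we report failure.
Otherwise, let $\sigma$ be the side of $R_i$ that contains the ends of $\gamma H_j$, and let $\sigma'$ be the side of $\gamma R_j$ that contains the ends of~$H_i$.
For each vertex $v\in H_i\cap\gamma H_j$, we impose the clause
\[\text{``$v$ is strictly on side $\sigma$ of $R_i$, or $v$ is strictly on side $\sigma'$ of $\gamma R_j$''.}\]
Its second half is a statement about $\gamma^{-1}v$ and $R_j$, with left and right exchanged if $\gamma$ reverses orientation.

A common vertex of $R_i$ and $\gamma R_j$ violates its clause.
Conversely, let the two routes be disjoint.
Then $\gamma R_j$ lies on side $\sigma$ of~$R_i$.
The union of $R_i$ and its other side is connected and avoids $\gamma R_j$, so it lies on side $\sigma'$ of $\gamma R_j$.
Hence all these clauses hold.
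Now apply Lemma~\ref{lem:sat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm works as follows.
\begin{enumerate}
\item Compute the tubes by Proposition~\ref{prop:tubes}.
\item For each assignment of patterns to the tubes:
\begin{enumerate}
\item Compute a guide with these patterns by Lemma~\ref{lem:bundle}. If there is none, skip the assignment.
\item Compute $\Lambda_1,\dots,\Lambda_k$ by Lemma~\ref{lem:list}.
\item Apply Lemma~\ref{lem:test} to each tuple in $\Lambda_1\times\dots\times\Lambda_k$. If it finds a solution, return it.
\end{enumerate}
\item Report that there is no solution.
\end{enumerate}
Suppose that a solution exists.
For the assignment of its patterns, Step~2(a) finds a guide.
By Proposition~\ref{prop:tame}, some solution consists of geodesics that are tame with respect to this guide.
For the labels of that solution, Step~2(c) succeeds.

There are at most $(2k+1)^{4k\kappa}$ assignments and, by Proposition~\ref{prop:count}, $\kappa^{O(k\kappa)}$ tuples for each of them.
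The total running time is $\kappa^{O(k\kappa)}n^{O(1)}$.
\end{proof}

\section{Beyond Surfaces}\label{sec:sums}

We now prove Theorem~\ref{thm:sums}.
Throughout, $c$ is a constant.
The deleted vertices of a bag, its \emph{apices}, can therefore be found by brute force, and embeddings can be computed in polynomial time~\cite{Moh99}.
We first make the adhesion sets small.

\begin{lemma}\label{lem:refine}
A $c$-decomposition can be refined in polynomial time so that every bag has at most $5c+4$ apices, every torso without its apices has Euler genus at most $c$, and every adhesion set of a bag contains at most three vertices that are not apices of this bag.
\end{lemma}
\begin{proof}
Let $B$ be a torso without its apices.
It suffices to ensure that $B$ contains no~$K_4$.

If $B$ has a clique separator, possibly empty, then we split the bag along it and copy the apices to both parts.
Every adhesion set is a clique of the torso, so it lies in one of the parts.
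Exhaustive splitting turns a bag into at most $n$ bags.

Now let $B$ have no clique separator, and let $K$ be a $K_4$ in~$B$.
We make the vertices of $K$ apices.
We claim that $B=K$ or that this lowers the Euler genus.
Take an embedding of $B$ of minimum Euler genus; its faces are disks.
Suppose that a triangle of $K$ is essential.
Cutting along it and capping the holes gives one or two surfaces of smaller Euler genus, and the connected graph $B-K$ lies in one of them.
Otherwise, every triangle of $K$ separates the surface but does not separate~$B$, so it bounds a face.
These four faces form the whole surface, and $B=K$.

After at most $c+1$ rounds of splitting and removing a $K_4$, no $K_4$ is left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Apply Lemma~\ref{lem:refine} and root the tree.
For a node $x$, let $V_x$ be the union of the bags in its subtree, and let $S_x$ be its adhesion set with the parent (empty at the root).
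We call $V_x\setminus S_x$ the \emph{interior} of~$x$.
Let $X_x$ consist of $S_x$ and the terminals in~$V_x$.

A \emph{request} at $x$ is a set of pairwise disjoint ordered pairs of vertices from~$X_x$.
Pairs $(v,v)$ are allowed and serve to block~$v$.
The request is \emph{feasible} if its pairs can be joined within $G[V_x]$ by disjoint geodesics of~$G$.
There are $2^{O(k\log k)}$ requests per node, and the input is a request at the root.
We solve all requests bottom-up.

\emph{Splitting a solution into parts.}
Consider a request at $x$ and an unknown solution of it.
Guess the predecessor and the successor, in this solution, of each apex of~$x$.
There are $n^{O(c)}$ choices.
Call a child of $x$ \emph{special} if its interior contains a terminal or a guessed vertex, and \emph{ordinary} otherwise.
We \emph{mark} the vertices of $X_x$, the apices of~$x$, the guessed vertices in the bag of $x$, and the vertices of $S_y$ for all special children~$y$.
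There are $O(k)$ marked vertices.

We distribute the edges of the solution among \emph{parts}.
Each special child is a part and receives the edges with an end in its interior.
Each remaining edge at an apex is a part of its own.
All other edges go to the \emph{surface part}, which consists of the non-apex vertices of the bag and the interiors of the ordinary children.
Different parts share only marked vertices.

Cut each solution path into maximal subpaths within one part.
The ends of these subpaths, the \emph{breakpoints}, are marked.
The subpaths within one part are pairwise disjoint.
We guess the sequence of breakpoints of each path, the part of each subpath, and, for each other marked vertex, the part that uses it, if any.
There are $2^{O(k\log k)}$ choices.
We check that the breakpoints and the blocked vertices are all distinct, and that consecutive subpaths belong to different parts.
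We also check that the distances between consecutive breakpoints of a path add up to the distance between its ends.

Each part now has to join its pairs of breakpoints by disjoint geodesics of~$G$, with all marked vertices blocked that it is not meant to use.
If every part succeeds, then the union solves the request, because the parts share only marked vertices and the lengths add up.
For the correct guesses, every part succeeds.

\emph{Solving the parts.}
A single edge is checked directly.
For a special child $y$, all marked vertices in $V_y$ belong to $X_y$, so the task is a request at~$y$.

For the surface part, form a digraph $G'$ on the non-apex vertices of the bag.
It has an edge $(u,v)$ of length $\dist_G(u,v)$ if some $u$-$v$-geodesic of $G$ is a single edge or has all its inner vertices in the interior of one ordinary child.
The underlying graph of $G'$ is a subgraph of the torso without its apices, so it has Euler genus at most~$c$.

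Disjoint geodesics in the surface part yield disjoint paths of the same lengths in~$G'$.
Conversely, take disjoint paths in $G'$ whose lengths are the distances in~$G$, and expand their edges.
Each resulting walk is a shortest walk, and hence a path.
Two of them cannot enter the interior of the same ordinary child, since this would require four non-apex vertices in its adhesion set.
So they are disjoint.

We therefore reject the guess if some required distance is larger in $G'$ than in~$G$.
Otherwise, we apply Theorem~\ref{thm:main} to $G'$ with $O(k)$ pairs, including those that block vertices.
The total running time is $2^{O(k^2\log k)}n^{O(1)}$.
\end{proof}

\section{Conclusion}

We showed that \kDSP{} is fixed-parameter tractable on digraphs with respect to $k$ and the Euler genus, and with respect to $k$ on every class that excludes a shallow vortex grid as a minor.
The main remaining question is whether this extends to all proper minor-closed classes.
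The missing ingredient is the treatment of vortices.
There, paths can change their order arbitrarily often, so the envelope argument and the reduction to \textsc{2-Sat} no longer apply.

It would also be interesting to lower the parameter dependence in Theorem~\ref{thm:main} to $2^{O((k+g)\log(k+g))}$, which would match the bound for undirected planar graphs~\cite{PSW25}.
Finally, Lemma~\ref{lem:order} needs positive lengths.
An extension to non-negative lengths would include \textsc{$k$-Disjoint Paths} on arbitrary digraphs of bounded genus.

\end{document}
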